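# Briançon-Skoda exponents of ideals of finite colength

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $(R,m)$ be a regular local ring of dimension $d>0$, and let $\bar I$ denote the integral closure of an $R$-ideal $I$. The theorem of Briançon and Skoda [BS], as extended by Lipman and Sathaye [LS], gives $\overline{I^d}\subset I$. There are now proofs and refinements using pseudo-rationality [LT], tight closure [HH], adjoint ideals [L], and derived categories [MMRS]. In each of them the exponent is the number of generators of a reduction of $I$. For an $m$-primary ideal that number is at least $d$, however small $R/I$ may be.

Here we ask how large the exponent must be in terms of the colength $\ell$ of $I$ alone. The exponent $\ell$ always works, and I know of no earlier bound of smaller order. Examples require more than $\log_4\ell$. Theorem (1.3) shows that the growth is polylogarithmic: if $R$ contains a field, then
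$$\overline{I^{Kn}}\subset I^n\qquad(n\ge1),$$
where $K=O(\log^2\ell)$ in characteristic zero and $K=O(\log^3\ell)$ in general. The constants are absolute.

For homogeneous ideals the question is a form of the generalized Cayley-Bacharach problem of Eisenbud, Green and Harris [EGH, CB10–CB12], see (1.5). Nothing new is claimed for that case. I have not seen the question raised in print for arbitrary ideals, and I know no way to reduce it to the homogeneous case, since integral dependence is not preserved on passing to initial forms.

Section 2 contains the proof. A theorem of Eakin and Sathaye [ES] provides a projection of $\operatorname{Spec}(R/I)$ to an affine space of dimension about $\log_2\ell$ which is injective up to nilpotents of small order. After an alteration of that affine space, $I$ lies between a complete intersection ideal $\mathcal P$ and a small power of $\mathcal P$. The containment is then proved in the hypercohomology of the alteration. This last step adapts the method of [LT] and [MMRS]. The gain comes from altering a space whose dimension does not depend on $d$.

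In Section 3 the same projection yields, in characteristic zero, an effective valuative criterion: up to a polylogarithmic exponent, membership in $I$ can be tested on jets of order $\ell^{O(\log\ell)}$.

We fall short of the exact answer. Conjecture (1.5), which says that the examples mentioned above are extremal, is proved here only for monomial ideals.

## 1. Colength and integral closure

Unless otherwise indicated, $(R,m)$ is a $d$-dimensional regular local ring containing a field, $x_1,\dots,x_d$ generate $m$, and $I$ is an $m$-primary ideal of colength $\ell$.

**Definition (1.1).** The *Briançon-Skoda exponent* $b(I)$ is the least integer $k>0$ such that $\overline{I^k}\subset I$.

*Remarks* **(1.2).** (a) Since $m^\ell$ is integrally closed and contained in $I$, we have $b(I)\le\ell$.

(b) If $d=2k$ and $I=(x_1^2,\dots,x_d^2)$, then $\overline{I^k}=m^{d}\not\subset I$. Thus $b(I)>k=\log_4\ell$.

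(c) For monomial ideals in a power series ring nothing worse can happen. Suppose a monomial $x^a$ lies in $\overline{I^k}$ but not in $I$, and give $x_i$ the weight $1/(a_i+1)$. Every monomial in $I$ has weight at least 1, so $\sum a_i/(a_i+1)\ge k$. No divisor of $x^a$ is in $I$, and therefore
$$\ell\ \ge\ \prod(a_i+1)\ \ge\ \prod 4^{a_i/(a_i+1)}\ \ge\ 4^k.$$

(d) Two familiar strengthenings of the Briançon-Skoda theorem have no polylogarithmic analogue. First, integral closure cannot be replaced by the adjoint, as it is in [L, (1.4.3)], because the adjoint of $m^k$ is $R$ for all $k<d$ [L, (1.3.2)(c)].

Second, one cannot have $\overline{I^{n+k}}\subset I^{n+1}$ for all $n$. Indeed, let $d=6k$ and $I=(x_1^2,\dots,x_d^2)+m^3$. Then $\ell\le d^2$, while $x_1\cdots x_d$ is in $\overline{I^{3k}}$ and not in $I^{2k+1}$.

The following notation will be kept throughout. Let $t$ be the least positive integer such that $\binom{2t}{t}>\ell^2$, and set
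$$\nu:=\begin{cases}24t&\text{in characteristic zero,}\\ 18t^2&\text{otherwise,}\end{cases}\qquad\qquad K:=(t+1)(\nu+t).$$
Then $t\le1+2\log_2\ell$, and $t/\log_2\ell\to1$ as $\ell\to\infty$.

**Theorem (1.3).** *With this notation, $\overline{I^{Kn}}\subset I^n$ for all $n\ge1$. In particular, $b(I)\le K$.*

The proof occupies Section 2. We first draw some consequences.

**Corollary (1.3.1).** *Let $J=Q_1\cap\dots\cap Q_s$ be an ideal in a regular ring $T$ containing a field, where $Q_i$ is $p_i$-primary and $T_{p_i}/Q_iT_{p_i}$ has length at most $\ell$. Then $\overline{J^K}\subset J$.*

*Proof.* Apply (1.3) to each $Q_iT_{p_i}$, noting that $K$ is a nondecreasing function of $\ell$. ∎

The next statement is a local Cayley-Bacharach inequality.

**Corollary (1.3.2).** *Suppose $R$ has characteristic zero. Let $J$ be an $m$-primary ideal, and let $h\in R$ satisfy $h\overline{J^k}\not\subset J$. Then*
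$$\operatorname{length}(R/J)-\operatorname{length}\bigl(R/(J+hR)\bigr)\ >\ 2^{\sqrt k/10-1}.$$

*Proof.* The left side is the colength $\ell$ of $I:=J:h$. Since $\overline{I^k}\not\subset I$, we have $k<25t(t+1)<100(1+\log_2\ell)^2$. ∎

**(1.4).** The *Łojasiewicz exponent* $\mathcal L(I)$ is the maximum of $v(I)/v(m)$ over the Rees valuations $v$ of $I$. Thus $m^p\subset\overline{I^q}$ if and only if $p\ge q\mathcal L(I)$. Let $\Lambda(I)$ be the least $p$ such that $m^p\subset I$. The classical theorem gives $\Lambda(I)\le\lceil d\mathcal L(I)\rceil$, cf. [HL]. From (1.3) we get a comparison in which the dimension does not appear.

**Corollary (1.4.1).** $\ \mathcal L(I)\le\Lambda(I)\le\lceil K\mathcal L(I)\rceil.$

Remarks (1.2)(b) and (c) suggest the following sharp bound for $b(I)$.

**Conjecture (1.5).** *If $\overline{I^k}\not\subset I$, then $\ell\ge4^k$.*

When $I$ is homogeneous and contains a regular sequence of $d$ quadrics, we have $\overline{I^k}\supset m^{2k}$. The conjecture then asserts that $\ell\ge2^{2k}$ whenever $R/I$ is nonzero in degree $2k$. This is the artinian form, in even degrees, of the inequality for quadrics proposed in [EGH].

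## 2. Approximate points

**(2.1).** We begin the proof of Theorem (1.3) with some reductions. By faithful flatness we may assume that $R=\kappa[[x_1,\dots,x_d]]$ with $\kappa$ algebraically closed. We may also assume that $d\ge t$, by adjoining new variables to both $R$ and $I$. The $m$-primary ideals of $R$ correspond to the $(x_1,\dots,x_d)$-primary ideals of
$$S:=\kappa[x_1,\dots,x_d],$$
compatibly with products and integral closures. So we regard $I$ as an $S$-ideal, and set $A:=S/I$.

For an algebra $D$ over a ring $B$, the *diagonal ideal* is the kernel of the multiplication map $D\otimes_BD\to D$.

**Lemma (2.1.1).** *After a linear change of variables, the diagonal ideal of $A$ over $B:=\kappa[x_1,\dots,x_t]$ has vanishing $t$-th power.*

*Proof.* The theorem of Eakin and Sathaye ([ES], see also [SH, Thm. 8.6.8]) says the following. If $J$ is an ideal in a noetherian local ring with infinite residue field, and $J^s$ is generated by fewer than $\binom{s+r}{r}$ elements, then $J^s=(z_1,\dots,z_r)J^{s-1}$ for suitable $z_i\in J$.

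Apply this, with $r=s=t$, to the diagonal ideal $J$ of the local ring $A\otimes_\kappa A$, which has length $\ell^2<\binom{2t}{t}$. By Nakayama's lemma the $z_i$ may be taken to be $\kappa$-linear combinations of the generators $x_j\otimes1-1\otimes x_j$. Thus $z_i=y_i\otimes1-1\otimes y_i$ for some linear forms $y_i$. Choose the variables so that all the $y_i$ lie in $B$. Then the $z_i$, and hence $J^t$, map to zero in $A\otimes_BA$. ∎

Fix such a $B$. The conclusion of the lemma persists under any base change $B\to O$.

**(2.2).** In this subsection $V\supset\kappa$ is a valuation ring with algebraically closed fraction field. Recall that a finitely presented $V$-module is a direct sum of modules of the form $V/aV$, and that its finitely generated submodules are finitely presented.

**Lemma (2.2.1).** *Let $D$ be a $V$-algebra which is finitely presented and torsion as a $V$-module. Then the kernel of $V\to D$ is $cV$ for some $c\ne0$, and there is a $V$-linear map $\rho\colon D\to V/cV$ with $\rho(1)=1$.*

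*Proof.* We may assume $D\neq0$. Write $D\cong\bigoplus V/c_iV$, and let $c$ be a $c_i$ which is divisible by all the others. Then $cV$ is the annihilator of $D$, hence of $1$, hence of some component of $1$. That component must generate a summand isomorphic to $V/cV$. Project onto this summand. ∎

Let $D$ and $c$ be as in (2.2.1), and *assume that the diagonal ideal of $D$ over $V$ has vanishing $t$-th power*. We show that every element of $D$ is nearly a scalar. The partial fraction estimate (2.2.2.1) is of the kind familiar from the one-variable nonarchimedean corona problem [P].

**Lemma (2.2.2).** *For each $a\in D$ there is an $\alpha\in V$ such that $(a-\alpha)^{6t}=0$.*

*Proof.* We may assume $D\neq0$. Applying $1\otimes\rho\colon D\otimes_VD\to D$ to the relation $(a\otimes1-1\otimes a)^t=0$, we get a monic polynomial $\chi\in V[z]$ of degree $t$ with $\chi(a)=0$. Its roots lie in $V$.

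Choose $\theta\in V$ with $\theta^{2t}=c$. Group the roots into congruence classes $T$ modulo $\theta$, and let $\chi=\prod_T\chi_T$ be the corresponding factorization. We claim that
$$\theta^t=\sum_T u_T\cdot(\chi/\chi_T)\qquad\text{for suitable }u_T\in V[z].\tag{2.2.2.1}$$

Fix $T$, let $s:=\deg\chi_T$, pick $\alpha\in T$, and write $z=\alpha+\theta w$. Then $\chi_T=\theta^s\psi$ with $\psi\in V[w]$ monic. For a root $\beta\notin T$ we have
$$z-\beta=(\alpha-\beta)(1+\eta w),$$
where $\eta:=\theta/(\alpha-\beta)$ is in the maximal ideal of $V$. So $1+\eta w$ is a unit in the finite $V$-algebra $V[w]/(\psi)$, and $z-\beta$ divides $\theta$ there. Hence there is a $q\in V[w]$, of degree $<s$, such that
$$q\cdot(\chi/\chi_T)\equiv\theta^{t-s}\pmod\psi.$$
Set $u_T:=\theta^sq$, which lies in $V[z]$. With these choices the right side of (2.2.2.1) has degree $<t$. Over the fraction field of $V$ it is congruent to $\theta^t$ modulo each of the pairwise coprime polynomials $\chi_T$. This proves the claim.

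Now set $b_T:=(\chi/\chi_T)(a)$, and choose $T$ so that the annihilator of $b_T$ in $V$ is smallest. This annihilator kills all the $b_{T'}$, hence kills $\theta^t\in D$, and so is contained in $\theta^tV$. The algebra
$$N:=D/\operatorname{Ann}_D(b_T)\cong Db_T$$
is finitely presented as a $V$-module. By (2.2.1) there is a $V$-linear map $\rho'\colon N\to V/\theta^tV$ with $\rho'(1)=1$.

Pick $\alpha\in T$ and set $u:=a-\alpha$, $s:=\deg\chi_T$. In $N$ we have $\chi_T(a)=0$, so the ideal $J:=(u,\theta)N$ satisfies $J^s=\theta J^{s-1}$. Since $s\le t$, it follows that $u^{2t}\in\theta^tN$. In $D\otimes_VN$ we have $(u\otimes1-1\otimes u)^t=0$, whence
$$u^{3t}\otimes1\in\theta^t(D\otimes_VN).$$
Applying $1\otimes\rho'$, we find that $u^{3t}\in\theta^tD$. Thus $u^{6t}\in cD=0$. ∎

**Proposition (2.2.3).** *Let $\varepsilon\in V$ satisfy $\varepsilon^{18t}=c$. For each $a\in D$ choose $\alpha(a)$ as in (2.2.2). Then $a\mapsto\alpha(a)$ induces a $V$-algebra homomorphism*
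$$\varphi\colon D\to V/\varepsilon V,$$
*and $(\ker\varphi)^\nu=0$.*

*Proof.* Set $u(a):=a-\alpha(a)$. For $a,b\in D$ and $v\in V$, consider the elements
$$\alpha(a+b)-\alpha(a)-\alpha(b),\qquad\alpha(ab)-\alpha(a)\alpha(b),\qquad\alpha(v\cdot1)-v$$
of $V$. The image in $D$ of each one lies in an ideal generated by at most three elements of the form $u(\cdot)$. So its $18t$-th power lies in $cV$, and the element itself lies in $\varepsilon V$. Thus $\varphi$ is a $V$-algebra homomorphism.

Let $p:=\ker\varphi$. The homomorphism $1\otimes\varphi\colon D\otimes_VD\to D/\varepsilon D$ takes $h\otimes1-1\otimes h$ to the class of $h$ for every $h\in p$. Hence $p^t\subset\varepsilon D$, and $p^{18t^2}=0$.

Moreover, any $h\in p$ is the sum of $u(h)$ and an element of $\varepsilon V$, so that $h^{24t}=0$. In characteristic zero, polarization gives $p^{24t}=0$. ∎

We now glue these approximate points over an alteration of $\operatorname{Spec}(B)$.

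**Proposition (2.3).** *There exist a normal integral scheme $Y$ of dimension $t$, a proper surjective map $Y\to\operatorname{Spec}(B)$, and an ideal sheaf $\mathcal P$ on $X:=Y\times_B\operatorname{Spec}(S)$, such that:*

(i) *Locally on $Y$, $\ \mathcal P=(\varepsilon,\ x_{t+1}-\alpha_{t+1},\dots,x_d-\alpha_d)$, where $\varepsilon\ne0$ and the $\alpha_i$ are sections of $\mathcal O_Y$.*

(ii) $\mathcal P^\nu\subset I\mathcal O_X\subset\mathcal P.$

*Proof.* For a $B$-algebra $O$ set $S_O:=S\otimes_BO$. Call a sequence $(\varepsilon,\alpha_{t+1},\dots,\alpha_d)$ in $O$ *good* if, with $P$ the $S_O$-ideal generated by $\varepsilon$ and the $x_i-\alpha_i$, the following hold:

(a) $P^\nu\subset IS_O\subset P$.

(b) $\varepsilon^{18t}$ and all the $(x_i-\alpha_i)^{6t}$ lie in $IS_O$.

(c) There is an $O$-linear map $A\otimes_BO\to O/\varepsilon^{18t}O$ taking $1$ to $1$.

Good sequences remain good under homomorphisms of $B$-algebras. The conditions amount to finitely many equations among finitely many elements of $O$, so a good sequence in $O$ is already good in some finitely generated $B$-subalgebra. Note also that (b) and (c) give $IS_O\cap O=\varepsilon^{18t}O$.

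Let $\Omega$ be an algebraic closure of the fraction field of $B$, and let $V\supset B$ be a valuation ring of $\Omega$. By (2.1.1), the results of (2.2) apply to $D:=A\otimes_BV$. They show that $V$ contains a good sequence with $\varepsilon\ne0$: take $\alpha_i:=\alpha(x_i)$, so that $P$ is the inverse image of $\ker\varphi$.

The space of all such $V$ is quasi-compact [ZS, Ch. VI, §17]. So there are finitely generated $B$-subalgebras $O_1,\dots,O_s$ of $\Omega$, each containing a good sequence with $\varepsilon\neq0$, such that every $V$ contains some $O_j$. Let $Y_j$ be a projective closure of $\operatorname{Spec}(O_j)$ over $B$. Let $Y$ be the normalization of the closure of the image of $\operatorname{Spec}(\Omega)$ in $Y_1\times_B\dots\times_BY_s$. It is proper and generically finite over $\operatorname{Spec}(B)$. Every point of $Y$ is the center of some $V$, so the inverse images of the $\operatorname{Spec}(O_j)$ cover $Y$.

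It remains to see that two good sequences $(\varepsilon,\alpha)$ and $(\varepsilon',\alpha')$ in a normal domain $O$ define the same ideal $P$. We have $\varepsilon^{18t}O=IS_O\cap O=\varepsilon'^{\,18t}O$, so $\varepsilon O=\varepsilon'O$ by normality. By (b),
$$(\alpha_i-\alpha_i')^{18t}\in IS_O\cap O=\varepsilon^{18t}O,$$
so $\alpha_i-\alpha_i'\in\varepsilon O$, again by normality. ∎

*Remark* **(2.3.1).** The powers of $\mathcal P$ are integrally closed. Indeed, over a small affine open $\operatorname{Spec}(O)\subset Y$, set $w_i:=x_i-\alpha_i$. Comparison of coefficients gives
$$(\varepsilon,w)^kO[w]=O[w]\cap\varepsilon^kO[w/\varepsilon],$$
which is the contraction of a principal ideal of a normal domain.

In what follows, $\otimes^{\mathbf L}$ without a subscript is taken over $\mathcal O_X$, and $\mathbf H$ denotes hypercohomology.

**Lemma (2.4).** *Let $\mathcal M$ be a coherent $\mathcal O_X$-module annihilated by $\mathcal P^r$ $(r\ge1)$. Then for all $a\ge0$ and $j\ge0$ the natural map*
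$$\mathbf H^j(X,\mathcal M\otimes^{\mathbf L}\mathcal P^{a+r+t})\to\mathbf H^j(X,\mathcal M\otimes^{\mathbf L}\mathcal P^a)$$
*vanishes.*

*Proof.* We show first that for $q\ge1$ and $b\ge0$ the map
$$\mathcal Tor_q(\mathcal O_X/\mathcal P^r,\mathcal P^{b+1})\to\mathcal Tor_q(\mathcal O_X/\mathcal P^r,\mathcal P^b)\tag{2.4.1}$$
is zero.

Consider the ideal $\mathfrak q$ generated by the variables of a polynomial ring $T$ over $\kappa$. The ideal $\mathfrak q^b$ has a linear free resolution $F$, with $F_q$ generated in degree $b+q$. The module $F_q/\mathfrak q^rF_q$ vanishes in degrees $\ge b+q+r$. In degrees $\le b+q+r-2$, the complexes $F$ and $F/\mathfrak q^rF$ agree at the positions $q-1$, $q$, $q+1$. So for $q\ge1$, $\operatorname{Tor}_q^T(T/\mathfrak q^r,\mathfrak q^b)$ is concentrated in degree $b+q+r-1$. This degree changes with $b$, so the analogue of (2.4.1) vanishes for $(T,\mathfrak q)$.

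The local generators in (2.3)(i) define a homomorphism from such a $T$ to $\mathcal O_X$. Their Koszul complex has no higher homology. So $\operatorname{Tor}_i^T(M,\mathcal O_X)=0$ for $i>0$ and every finite-length module $M$ supported at $\mathfrak q$. Hence $\mathcal P^b=\mathfrak q^b\otimes_T^{\mathbf L}\mathcal O_X$, and (2.4.1) is obtained from its analogue over $T$ by tensoring with $\mathcal O_X$. Thus it is zero.

Let $Z\subset X$ be the subscheme defined by $\mathcal P^r$. It is finite over $Y$, so $\dim Z\le t$. Regard $E_b:=\mathcal O_Z\otimes^{\mathbf L}\mathcal P^b$ as an object of the derived category of $Z$.

The map $E_{a+r+t}\to E_{a+t}$ is zero on $\mathcal H^0$, so it factors through the truncation $\tau^{\le-1}E_{a+t}$. By the vanishing of (2.4.1), for $q\geq 1$ the map $\tau^{\le-q}E_{b+1}\to\tau^{\le-q}E_b$ factors through $\tau^{\le-q-1}E_b$. Consequently $E_{a+r+t}\to E_a$ factors through $\tau^{\le-t-1}E_a$.

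Now $\mathcal M\otimes^{\mathbf L}\mathcal P^b=\mathcal M\otimes_{\mathcal O_Z}^{\mathbf L}E_b$. So the map in the lemma factors through $\mathbf H^j$ of a complex on $Z$ whose cohomology sheaves are coherent and lie in degrees $\le-t-1$. Since $\dim Z\le t$, that group is zero for $j\ge0$. ∎

**(2.5).** *Proof of Theorem (1.3).* We use the derived direct summand theorem [B, Thm. 1.2]: if $B$ is a regular noetherian ring and $Y\to\operatorname{Spec}(B)$ is proper and surjective, then $B\to\mathbf R\Gamma(Y,\mathcal O_Y)$ has a left inverse in the derived category of $B$.

Set $\mathcal C:=(S/I^n)\otimes_S^{\mathbf L}\mathcal O_X$. Since $S$ is flat over $B$,
$$\mathbf R\Gamma(X,\mathcal C)=(S/I^n)\otimes_B^{\mathbf L}\mathbf R\Gamma(Y,\mathcal O_Y),$$
and so the natural map
$$S/I^n\to\mathbf H^0(X,\mathcal C)\tag{2.5.1}$$
is *injective*. Flatness also shows that
$$\mathcal M_i:=\mathcal H^{-i}(\mathcal C)=\mathcal Tor_i^B(S/I^n,\mathcal O_Y),$$
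which vanishes unless $0\le i\le t$. Each $\mathcal M_i$ is annihilated by $I^n$, hence by $\mathcal P^{\nu n}$.

Set $e:=\nu n+t$ and $\mathcal C_i:=\tau^{\le-i}\mathcal C$. Then $\mathcal C_0=\mathcal C$ and $\mathcal C_{t+1}=0$, and there are triangles $\mathcal C_{i+1}\to\mathcal C_i\to\mathcal M_i[i]$. By Lemma (2.4), for every $a\geq 0$ the image of
$$\mathbf H^0(X,\mathcal C_i\otimes^{\mathbf L}\mathcal P^{a+e})\to\mathbf H^0(X,\mathcal C_i\otimes^{\mathbf L}\mathcal P^a)$$
goes to zero in $\mathbf H^i(X,\mathcal M_i\otimes^{\mathbf L}\mathcal P^a)$. It therefore comes from $\mathbf H^0(X,\mathcal C_{i+1}\otimes^{\mathbf L}\mathcal P^a)$. Using this for $i=0,1,\dots,t$ in succession, we see that the map
$$\mathbf H^0(X,\mathcal C\otimes^{\mathbf L}\mathcal P^{(t+1)e})\to\mathbf H^0(X,\mathcal C)\tag{2.5.2}$$
is *zero*.

Finally, let $g\in\overline{I^{Kn}}$. Since $Kn\ge(t+1)e$, it follows from (2.3)(ii) and (2.3.1) that $g$ is a global section of $\mathcal P^{(t+1)e}$. So the image of $g$ under (2.5.1) lies in the image of (2.5.2), and is zero. Hence $g\in I^n$. ∎

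## 3. Characteristic zero

In this section $R=\kappa[[x_1,\dots,x_d]]$, with $\kappa$ algebraically closed of characteristic zero. We keep the notation $A$, $B$ of (2.1), and set $\mathfrak n:=(x_1,\dots,x_t)B$.

For $N\ge1$, let $\mathfrak j_N\subset A$ be the intersection of the kernels of all the $\kappa$-algebra homomorphisms
$$A\to\kappa[\tau]/(\tau^e)\qquad(1\le e\le N).$$
These ideals are a version of the jet support closures of de Fernex, Ein and Ishii [FEI]. By the valuative criterion they decrease to $\bar I/I$. The Rees valuations of $I$ show that the limit is reached when $N$ is the multiplicity of $I$, but that number can be exponential in $d$ while $\ell$ is polynomial in $d$. Much shorter jets suffice for a Briançon-Skoda theorem.

**Theorem (3.1).** *If $N\ge\ell^{2t-1}$, then $\mathfrak j_N^{\,24t(t+1)}=0$.*

We first treat a single arc in $\operatorname{Spec}(B)$.

**Lemma (3.2).** *Let $B\to O:=\kappa[[\tau]]$ be a $\kappa$-algebra homomorphism with $\mathfrak nO=\tau^sO$, $\ 0<s<\infty$. If $N\ge s\ell$, then $\mathfrak j_N^{\,24t}$ maps to zero in $A\otimes_BO$.*

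*Proof.* Set $D_0:=A\otimes_BO$. Since $\mathfrak n^\ell A=0$, the kernel of $O\to D_0$ is $\tau^\lambda O$ with $1\le\lambda\le s\ell$. Let $V$ be the integral closure of $O$ in an algebraic closure of its fraction field. It is a valuation ring, faithfully flat over $O$. Apply (2.2.3) to $D:=D_0\otimes_OV\supset D_0$, with $c=\tau^\lambda$.

If $a\in D_0$ and $(a-\alpha)^{6t}=0$, then every Galois conjugate $\alpha'$ of $\alpha$ satisfies the same relation. Hence $(\alpha-\alpha')^{18t}\in cV$, that is, $\alpha'\equiv\alpha\pmod\varepsilon$. The mean of the conjugates lies in $O$ and is also congruent to $\alpha$. So $\varphi$ maps $D_0$ into
$$O/(\varepsilon V\cap O)=O/\tau^eO,\qquad 1\le e\le\lambda\le N.$$
The image of $\mathfrak j_N$ in $D_0$ therefore lies in $\ker\varphi$, whose $24t$-th power is zero. ∎

**(3.3).** *Proof of Theorem (3.1).* Let $\mathfrak f$ be the product of the Fitting ideals $\operatorname{Fitt}_i(A)$, $0\le i<\ell$, of the $B$-module $A$. A composition series shows that $\mathfrak n^\ell\subset\operatorname{Fitt}_0(A)$, so
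$$\mathfrak n^{\ell^2}\subset\mathfrak f\subset\mathfrak n.$$
Let $Y$ now be the normalized blowup of $\mathfrak f$, and let $E$ range over the prime divisors of $Y$ lying over $\mathfrak n$. Rees's degree formula [R] says that the multiplicity of the image of $\mathfrak f$ in $B_{\mathfrak n}/(x_1)$ is $\sum_E d_E\operatorname{ord}_E(x_1)$, where the $d_E$ are positive integers. Hence
$$\operatorname{ord}_E(\mathfrak n)\le\ell^{2(t-1)}\qquad\text{for all }E.\tag{3.3.1}$$

All the Fitting ideals of $A$ become invertible on $Y$. Over a local ring of $Y$, then, some entry of a presentation matrix of $A$ divides all the others, and successive pivoting diagonalizes the matrix. Thus locally
$$A\otimes_B\mathcal O_Y\cong\bigoplus_i\mathcal O_Y/c_i\mathcal O_Y.$$
As $Y$ is normal, every associated point of this sheaf is the generic point of some $E$.

Suppose $b\in A$ has nonzero image in $A\otimes_B\mathcal O_Y$. Then it is nonzero at the generic point of some $E$. Near a general closed point $y\in E$, both $Y$ and $E$ are smooth. If $h$ is a local equation of $E$ there, then for some $i$ the element $c_i$ is a unit times $h^p$, while the $i$-th component of $b$ is represented by a unit times $h^q$ with $q<p$.

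An arc through $y$ transversal to $E$ now gives a homomorphism $B\to O=\kappa[[\tau]]$ such that $b\ne0$ in $A\otimes_BO$, and such that $\mathfrak nO=\tau^sO$ with $s=\operatorname{ord}_E(\mathfrak n)$. By (3.3.1) we have $s\ell\le N$. So Lemma (3.2) shows that $b$ is not in $\mathfrak b:=\mathfrak j_N^{\,24t}$.

Thus $\mathfrak b$ maps to zero in $A\otimes_B\mathcal O_Y$. It therefore annihilates the sheaves $\mathcal Tor_i^B(A,\mathcal O_Y)$, $0\le i\le t$, which are modules over that sheaf of rings. The hypercohomology spectral sequence shows that $\mathfrak b^{t+1}$ annihilates $\mathbf H^0(Y,A\otimes_B^{\mathbf L}\mathcal O_Y)$. As in (2.5.1), this $A$-module contains $A$. So $\mathfrak b^{t+1}=0$. ∎
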